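\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\RE}{\operatorname{Re}}

\title{A short proof of the Bronski--Johnson theorem for the sine-Gordon
scattering problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The scattering problem for the sine-Gordon equation in laboratory coordinates
is not self-adjoint, and in general its eigenvalues are not confined to any
curve. Bronski and Johnson showed that they lie on the unit circle, are simple,
and are counted by $\|\sin(u/2)\|_{L^1}$ when the initial profile $u$ is at rest
and is either
\begin{itemize}
\item[(i)] a single hump of topological charge $0$ and height at most $\pi$, or
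\item[(ii)] a monotone kink of topological charge $\pm1$.
\end{itemize}
We give a short proof which treats both cases together. On each half-line a
change of unknown produces a Sturm--Liouville system whose coefficients have
imaginary parts of the same sign as $|z|-1$, where $z$ is the spectral
parameter. One integration then gives an inequality from which the location, the
simplicity and the number of the eigenvalues all follow.
\end{abstract}

\section{Introduction}

The Cauchy problem for the sine-Gordon equation
\[
u_{xx}-u_{tt}=\sin u
\]
can be solved by inverse scattering \cite{Kaup,FT}. For data at rest,
$u(x,0)=u(x)$ and $u_t(x,0)=0$, the solitons are determined by the eigenvalues of
\begin{equation}\label{FT}
\Phi_x=\frac14\Big(z-\frac1z\Big)\cos\frac u2
\begin{pmatrix}-i&0\\0&i\end{pmatrix}\Phi
+\frac14\Big(z+\frac1z\Big)\sin\frac u2
\begin{pmatrix}0&i\\i&0\end{pmatrix}\Phi ,
\end{equation}
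that is, by the numbers $z\neq0$ for which there is a non-zero solution in
$L^2(\RM)$. Eigenvalues on the unit circle correspond to kinks and breathers
which do not travel.

Two earlier results form the background to this paper. Klaus and Shaw
\cite{KS1,KS2} proved that the Zakharov--Shabat system with a real single-hump
potential has only simple, purely imaginary eigenvalues, and they counted these
in terms of the $L^1$ norm of the potential. (See \cite{BL} for non-zero
backgrounds.)

Bronski and Johnson \cite{BJ}, prompted by this and by an exactly solvable
example of Buckingham and Miller \cite{BM}, obtained the corresponding theorem
for \eqref{FT}. They attach a Krein signature to a symplectic system of twice
the size and estimate it using the weight $\cot(u/2)$. This locates the
eigenvalues of kinks, and of humps of height at most $\pi/2$. For taller humps
the estimate leaves a sector of the plane undecided. They remove it by a priori
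bounds on the eigenvalues and a comparison of two counts, one from a Pr\"ufer
angle and one from a homotopy in the potential, first for compact support and
then in general.

The proof below rests on a single half-line inequality, Lemma~\ref{sign}, which
holds at every height up to and including $\pi$. No sector is left over, so the a
priori bounds, the homotopy and the second count are not needed. Neither are the
doubled system, the separate treatment of kinks, or the passage through compact
support.

Several ingredients are borrowed. Cutting the line at the top of the hump,
dividing by the potential and counting with a Pr\"ufer angle come from
\cite{KS1,KS2}, and were adapted to \eqref{FT} in \cite{BJ}. Barreiro, Bronski
and Rapti \cite{BBR} develop the principle that Herglotz dependence on the
spectral parameter can take the place of self-adjointness. The passage from an
inequality between moduli to a monotone phase is the classical Hermite--Biehler
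argument \cite[Ch.~VII]{Levin}. What we add is the substitution \eqref{g}, which
reveals a Herglotz structure in \eqref{FT}, boundary term included. No result of
these papers is assumed.

We finish with the hypotheses. Throughout, $u\in C^1(\RM)$ is real, has limits
$2\pi k_\pm$ at $\pm\infty$ with $k_\pm\in\mathbb Z$, and satisfies
\[
0<I:=\int_\RM\Big|\sin\frac u2\Big|\,dx<\infty .
\]
Its topological charge is $Q_{top}=k_+-k_-$. We assume one of the following:
\begin{itemize}
\item[(i)] $Q_{top}=0$, $\|u\|_{L^\infty}\le\pi$, and $u$ is monotone on each
side of an extremum;
\item[(ii)] $Q_{top}=\pm1$ and $u$ is monotone.
\end{itemize}
Monotonicity need not be strict, so plateaus and compact support are allowed. Up
to adding a multiple of $2\pi$ to $u$, these are exactly the profiles for which
$|\sin(u/2)|$ has a single hump. The main theorem of \cite{BJ} consists of
Theorems~\ref{circle}, \ref{simple} and \ref{count} below.

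\section{Preliminaries}

Put
\[
w=\frac u2,\quad s=\sin w,\quad c=\cos w,\quad
\lambda=\frac14\Big(z+\frac1z\Big),\quad \kappa=\frac1{4i}\Big(z-\frac1z\Big).
\]
Then $\kappa^2+\lambda^2=\frac14$, and $\RE\kappa>0$ when $\IM z>0$. For
$z=e^{i\theta}$ we have $\lambda=\frac12\cos\theta$ and
$\kappa=\frac12\sin\theta$. With $\Phi=(a,ib)^T$, equation \eqref{FT} reads
\begin{equation}\label{sys}
a'=\kappa c\,a-\lambda s\,b,\qquad b'=\lambda s\,a-\kappa c\,b .
\end{equation}

We call a $C^1$ function $w$ on $(-\infty,0]$ a \emph{flank} if it is
non-decreasing, $w(-\infty)=0$, $0<w(0)\le\pi/2$ and $\sin w\in L^1$. On a flank
$s$ is non-decreasing and $s,c\ge0$. The following standard lemma is proved in
the Appendix.

\begin{lem}\label{jost}
Let $w$ be a flank and $D=\{z\neq0:\IM z\ge0\}$. For $z\in D$ the system
\eqref{sys} has a solution $(a,b)=e^{\kappa x}Y(x,z)$, called the Jost solution,
such that $Y$ is continuous on $[-\infty,0]\times D$ and $Y(-\infty,z)=(1,0)$.
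Moreover $Y$ is holomorphic in $z$ for $\IM z>0$ and real for $|z|=1$.
\end{lem}

\section{Symmetries and Signatures}

For real $z$ the matrix of \eqref{sys} is skew-Hermitian, so $|a|^2+|b|^2$ is
constant and $z$ is not an eigenvalue. The remaining reductions come from two
symmetries. Exchanging $a$ and $b$ reverses the signs of both $\kappa c$ and
$\lambda s$ in \eqref{sys}. Replacing $b$ by $-b$ reverses the sign of
$\lambda s$ alone.

It follows that the eigenvalues are symmetric under $z\mapsto-z$, so we need only
consider $\IM z>0$. It also follows that the problems for $u$, $u+2\pi$ and $-u$
are equivalent, so we may assume $u(-\infty)=0$ and $u\ge0$. We place the origin
at a maximum of $u$ in case (i), and at a point where $u=\pi$ in case (ii). Then
the functions
\[
w_-(x)=w(x),\qquad
w_+(x)=\begin{cases}w(-x)&\text{in case (i)},\\ \pi-w(-x)&\text{in case (ii)},
\end{cases}\qquad x\le0,
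\]
are both flanks. The whole proof depends on the following property of a flank.

\begin{lem}\label{sign}
Let $(a,b)$ be the Jost solution of a flank, with $\IM z>0$ and $|z|\ne1$. Then
$\IM(\bar ab)$ is non-zero at $x=0$ and has the sign of $|z|-1$.
\end{lem}

\begin{proof}
Here $\lambda\neq0$. Put $\mu=-\kappa/\lambda=i(z^2-1)/(z^2+1)$. The three numbers
\begin{equation}\label{three}
\IM\lambda=\frac{(|z|^2-1)\IM z}{4|z|^2},\qquad
\IM\Big(-\frac1\lambda\Big)=\frac{\IM\lambda}{|\lambda|^2},\qquad
\IM\mu=\frac{|z|^4-1}{|z^2+1|^2}
\end{equation}
all have the sign of $|z|-1$. Let $(\ell,0]$, with $\ell\ge-\infty$, be the
interval on which $w>0$, and define there
\begin{equation}\label{g}
g=a+\mu\,\frac cs\,b .
\end{equation}
By \eqref{sys} we have $b'=\lambda sg$, and hence
\[
g'=\kappa c\,(a-g)-\lambda sb-\mu\frac{w'}{s^2}\,b
=\Big(\frac{\kappa^2c^2}{\lambda s}-\lambda s-\mu\frac{w'}{s^2}\Big)b .
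\]
Since $\kappa^2=\frac14-\lambda^2$, we obtain the Sturm--Liouville system
\[
b'=\lambda s\,g,\qquad g'=-Pb,\qquad
P=\lambda\,\frac1s-\frac1\lambda\,\frac{c^2}{4s}+\mu\,\frac{w'}{s^2}.
\]
By \eqref{three} and $w'\ge0$, the function $\IM P$ is non-zero and has the sign
of $|z|-1$. As $g$ and $b$ never vanish together, the same is true of
\begin{equation}\label{flux}
\frac d{dx}\IM(\bar gb)=(\IM\lambda)\,s|g|^2+(\IM P)\,|b|^2 .
\end{equation}

There is no boundary term at $\ell$. Indeed $a$ and $b$ decay exponentially at
$-\infty$ and $\RE\kappa c\ge0$, so the second equation of \eqref{sys} and the
monotonicity of $s$ give
\[
|b(x)|=\Big|\lambda\int_{-\infty}^x e^{-\kappa\int_y^xc}\,s(y)a(y)\,dy\Big|
\le|\lambda|\,s(x)\int_{-\infty}^0|a|\,dy .
\]
Thus $b=O(s)$, $g$ is bounded, and $\bar gb\to0$ as $x\downarrow\ell$.
Integrating \eqref{flux} shows that $\IM(\bar gb)$ is non-zero at $x=0$, with the
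sign of $|z|-1$. Finally,
\begin{equation}\label{bdry}
\IM(\bar ab)=\IM(\bar gb)+(\IM\mu)\,\frac cs\,|b|^2 ,
\end{equation}
and the last term is zero or has the same sign, because $c(0)\ge0$.
\end{proof}

\section{Main Results}

Let $(a_\pm,b_\pm)$ be the Jost solutions of the flanks $w_\pm$, and let
$\IM z>0$. Then $(a_-,b_-)$ solves \eqref{sys} for $x\le0$ and decays
exponentially at $-\infty$. By the two symmetries above, a solution for $x\ge0$
which decays exponentially at $+\infty$ is
\begin{equation}\label{right}
(b_+,a_+)(-x)\ \text{ in case (i)},\qquad (a_+,-b_+)(-x)\ \text{ in case (ii)}.
\end{equation}
Let $W(z)$ be the Wronskian of the left and right solutions. If $W(z)=0$ they are
proportional, and $z$ is an eigenvalue. Conversely, the Wronskian of an
eigenfunction with either of them is constant and integrable on a half-line,
hence zero. So the eigenvalues are the zeros of $W$, and the eigenspaces are
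one-dimensional. As in \cite{BJ}, an eigenvalue is called \emph{simple} if it is
a simple zero of $W$.

Evaluating all functions at $x=0$, set
\[
E(z)=(a_-+ib_-)(a_++ib_+),\qquad F(z)=(a_--ib_-)(a_+-ib_+).
\]
Then
\begin{equation}\label{W}
W=\begin{cases}
a_-a_+-b_-b_+=\frac12(E+F)&\text{in case (i)},\\[2pt]
-a_-b_+-b_-a_+=\frac i2(E-F)&\text{in case (ii)}.
\end{cases}
\end{equation}

\begin{thm}\label{circle}
Under (i) or (ii), every eigenvalue of \eqref{FT} lies on the unit circle.
\end{thm}

\begin{proof}
We have $|a-ib|^2-|a+ib|^2=4\IM(\bar ab)$. Applying Lemma~\ref{sign} to both
flanks gives, for $\IM z>0$,
\begin{equation}\label{HB}
|E|<|F|\ \text{ if }|z|>1,\qquad |E|>|F|\ \text{ if }|z|<1 .
\end{equation}
By \eqref{W}, $W$ can vanish only where $|E|=|F|$.
\end{proof}

For $z=e^{i\theta}$ with $0\le\theta\le\pi$ the Jost solutions are real and
non-zero, so $F=\bar E\ne0$. Write $E=|E|e^{i\eta(\theta)}$ with $\eta$
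continuous on $[0,\pi]$. Then \eqref{W} becomes
\begin{equation}\label{Wphase}
W=|E|\cos\eta\ \text{ in case (i)},\qquad W=-|E|\sin\eta\ \text{ in case (ii)}.
\end{equation}

\begin{thm}\label{simple}
Under (i) or (ii), $\eta'<0$ on $(0,\pi)$, and every eigenvalue of \eqref{FT} is
simple.
\end{thm}

\begin{proof}
Near $\theta_0\in(0,\pi)$ the phase extends holomorphically in $\theta$, as a
branch of $\frac1{2i}\log(E/F)$. If $\IM\theta>0$ then $|e^{i\theta}|<1$, so
$\IM\eta=\frac12\log|F/E|<0$ by \eqref{HB}. In particular $\eta$ is not constant,
and
\[
\eta(\theta_0+re^{it})=\eta(\theta_0)+\gamma r^ne^{int}+O(r^{n+1})
\]
with $n\ge1$ and $\gamma\ne0$ real. Letting $r\downarrow0$ gives
$\gamma\sin nt\le0$ for all $0<t<\pi$. This forces $n=1$ and
$\eta'(\theta_0)=\gamma<0$. At a zero of $W$, \eqref{Wphase} now gives
$\frac d{d\theta}W(e^{i\theta})=\pm|E|\eta'\neq0$.
\end{proof}

\section{Counting Eigenvalues}

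Since $\eta$ is strictly decreasing, the count is determined by its values at the
endpoints.

\begin{thm}\label{count}
In case (i), let $N\geq0$ be the largest integer with $(2N-1)\pi<I$. In case
(ii), let $N\ge0$ be the largest integer with $2N\pi<I$. Then \eqref{FT} has
exactly $N$ eigenvalues in each open quadrant. The only other eigenvalues are
$\pm i$, which occur in case (ii) and not in case (i). Thus the upper half plane
contains $2N$ eigenvalues in case (i) and $2N+1$ in case (ii).
\end{thm}

\begin{proof}
Consider either flank, with $z=e^{i\theta}$. By Lemma~\ref{jost}, the function
$e^{-\kappa x}(a+ib)$ is continuous and non-zero on the rectangle
$[-\infty,0]\times[0,\pi]$, and equals $1$ on the edge $x=-\infty$. It therefore
has a continuous argument $\alpha_\pm(x,\theta)$ which vanishes on that edge, and
we may take $\eta(\theta)=\alpha_-(0,\theta)+\alpha_+(0,\theta)$.

At $\theta=0$ and $\theta=\pi$ we have $\kappa=0$, with $\lambda=\frac12$ and
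$\lambda=-\frac12$ respectively. There $(a+ib)'=i\lambda s(a+ib)$, so
$\alpha_\pm(0,\theta)=\lambda\int_{-\infty}^0\sin w_\pm\,dx$. At $\theta=\pi/2$
we have $b'=-\frac12cb$, so $|b|$ is non-increasing and vanishes at $-\infty$.
Hence $b\equiv0$ and $\alpha_\pm\equiv0$ there. Altogether,
\[
\eta(0)=\tfrac12I,\qquad \eta(\pi/2)=0,\qquad \eta(\pi)=-\tfrac12I .
\]
By Theorem~\ref{simple}, $2\eta$ maps $(0,\pi/2)$ bijectively onto $(0,I)$, and
$(\pi/2,\pi)$ bijectively onto $(-I,0)$. By Theorem~\ref{circle} and
\eqref{Wphase}, the eigenvalues in the upper half plane are the points
$e^{i\theta}$ at which $2\eta$ is an odd multiple of $\pi$ in case (i), or an even
multiple of $\pi$ in case (ii). Counting these multiples and using the symmetry
$z\mapsto-z$ gives the result.
\end{proof}

This completes the proof of the main theorem.

\begin{rem}
The definiteness of the Krein signature can be recovered as a consequence. For a
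real eigenfunction $(a,b)$ at $z=e^{i\theta}$, $0<\theta<\pi$, the signature of
\cite{BJ} is a fixed multiple of $\int_\RM K\,dx$, where
\[
K=s\,(a^2+b^2)\sin\theta+2c\,ab\cos\theta .
\]
For the Jost solution of a flank, \eqref{sys} gives
$(ab_\theta-ba_\theta)'=-\frac12K$. Also
$ab_\theta-ba_\theta=(a^2+b^2)\,\partial_\theta\alpha_\pm$, and this vanishes at
$-\infty$ because $Y_\theta$ is bounded, by Cauchy's estimate. The reflections
\eqref{right} preserve $K$. So if $a(0)^2+b(0)^2=1$, adding the two half-lines
gives $\int_\RM K\,dx=-2\eta'(\theta)>0$. See \cite{KM} for the general relation
between signatures and slopes.
\end{rem}

\section{Conclusions}

Kinks and humps are built from the same two flanks, and differ only in the sign
with which $E$ and $F$ are combined in \eqref{W}. Monotonicity gives the sign of
$\IM P$, and the bound on the height gives the sign of the last term in
\eqref{bdry}.

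On the basis of tentative numerical experiments, Bronski and Johnson suggested
that the height $\pi$ might be replaced by $2\pi$. The following example, which
is independent of the proof above, shows that the restriction cannot be relaxed.

\begin{prop}
For each $h\in(\pi,2\pi)$ there is a smooth, compactly supported, single-hump
profile of height $h$ with an eigenvalue off the unit circle.
\end{prop}

\begin{proof}
First let $w$ equal $w_1\in(0,\pi/2)$ and $w_2=h/2$ on adjacent intervals of
lengths $L_1$ and $L_2$, and vanish elsewhere. Let $A_j$ be the matrix of
\eqref{sys} on the $j$th interval. A point with $\IM z>0$ is an eigenvalue exactly
when $f:=(e^{L_2A_2}e^{L_1A_1})_{11}$ vanishes.

Fix a real $z_0>1$. There $\kappa^2<0$ and $A_j^2=-\omega_j^2$ with $\omega_j>0$.
For $L_j=\pi/(2\omega_j)$ we have $e^{L_jA_j}=A_j/\omega_j$, and so
\[
f=\frac{\kappa^2c_1c_2-\lambda^2s_1s_2}{\omega_1\omega_2}.
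\]
Since $c_2<0<s_2$, this real function of $w_1$ has a simple zero in $(0,\pi/2)$.
At that zero, $\partial f/\partial L_1=-\kappa c_2\omega_1/\omega_2$ is non-zero
and purely imaginary. Hence $(w_1,L_1)\mapsto f\in\mathbb C$ has real rank two.
By the implicit function theorem, every $z$ near $z_0$ is a zero of $f$ for
suitable $(w_1,L_1)$. Choose such a $z$ with $\IM z>0$ and $|z|>1$.

Now approximate $w$ in $L^1$ by smooth single humps of the same height, supported
in a fixed interval. The transfer matrices converge locally uniformly in $z$, and
$f\not\equiv0$ because $f(i)>0$. By Hurwitz's theorem, close approximations have
an eigenvalue near $z$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{jost}]
Regard $Y$ as a column vector. It suffices to solve the Volterra equation
\[
Y(x)=\begin{pmatrix}1\\0\end{pmatrix}
+\int_{-\infty}^x\begin{pmatrix}1&0\\0&e^{-2\kappa(x-y)}\end{pmatrix}
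\begin{pmatrix}\kappa(c-1)&-\lambda s\\ \lambda s&\kappa(1-c)\end{pmatrix}\!(y)\;
Y(y)\,dy .
\]
For $z\in D$ we have $\RE\kappa\ge0$, and on a flank $0\le1-c\le s$. The kernel
therefore has norm at most $Ms(y)$, where $M=|\kappa|+|\lambda|$, and the $n$th
term of the Neumann series is bounded by
$\frac1{n!}\big(M\int_{-\infty}^xs\,dy\big)^n$. So the series converges uniformly
for $x\le0$ and $z$ in compact subsets of $D$, and its sum tends to $(1,0)^T$ as
$x\to-\infty$, uniformly on such sets. Each term is jointly continuous,
holomorphic for $\IM z>0$ and real for $|z|=1$. The sum inherits these properties.
\end{proof}

\end{document}
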